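# Approximating the supremum of Bernoulli processes in deterministic polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the expected supremum of a Bernoulli process admits a deterministic polynomial time approximation scheme (PTAS). Given $m$ vectors in $\mathbb R^d$, the algorithm approximates $\mathbb E\max_i|\langle v_i,X\rangle|$, where $X$ is a vector of independent random signs, within a factor $1+\varepsilon$ in time $\mathrm{poly}(d)\cdot m^{O_\varepsilon(1)}$. Meka [*Ann. Appl. Probab.* **25** (2015) 465–476] proved this for Gaussian processes, which are a limiting case. His argument depends on Slepian's lemma, which fails for signs.

The main step is a $(1+\varepsilon)$ counterpart of the Bernoulli theorem of Bednorz and Latała. Every Bernoulli process on $m$ points has nearly the same expected supremum as the sum of two independent processes. One is Gaussian, and the other is a Bernoulli process in which each point uses only $O_\varepsilon(\log m)$ signs. Both can be computed in polynomial time. As a consequence we obtain a PTAS for the Rademacher complexity of a finite class and for the expected discrepancy of a random coloring.

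*Key words:* Bernoulli processes, Rademacher complexity, derandomization, generic chaining, invariance principle.

## 1. Introduction

The theory of suprema of random processes is built around two examples. For a finite set $V\subseteq\mathbb R^d$, put
$$
g(V)=\mathbb E\max_{v\in V}\langle v,G\rangle,\qquad b(V)=\mathbb E\max_{v\in V}\langle v,X\rangle ,
$$
where $G$ is a standard Gaussian vector and $X$ is uniform on $\{\pm1\}^d$. Symmetrization reduces many questions about sums of independent random variables to $b(V)$; see Ledoux and Talagrand (1991) and Talagrand (2021).

The Gaussian case is well understood, both geometrically and algorithmically. The majorizing measures theorem of Talagrand (1987) determines $g(V)$ up to a constant factor. Ding, Lee and Peres (2012) turned it into a deterministic constant factor approximation algorithm, and Meka (2015) gave a deterministic PTAS.

The Bernoulli case is harder, because $b(V)$ is not controlled by the distances between the points of $V$. For instance, $b(\{\pm e_1,\dots,\pm e_d\})=1$, while a rotated copy of this set can have $b(V)\asymp\sqrt{\log d}$. Even the order of magnitude of $b(V)$ was the subject of Talagrand's Bernoulli conjecture, which stood for about 25 years until Bednorz and Latała (2014) proved it. New proofs have been given by Liu and Zadik (2026) and by Bednorz, Martynek and Meller (2026). Their theorem, like the majorizing measures theorem, loses a universal constant. This leaves the following question.

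**Question 1.1.** Can $b(V)$ be approximated within a factor $1+\varepsilon$ in deterministic polynomial time, for every fixed $\varepsilon>0$?

With randomness the problem is easy, since one can sample $X$. Without it, the pseudorandom generator for polytopes of O'Donnell, Servedio and Tan (2019) gives quasi-polynomial time. Hu, Ulyanov and Wang (2026) give a deterministic constant factor approximation for canonical processes with log-concave tails, under a growth condition that excludes signs. We answer Question 1.1 affirmatively.

**Theorem 1.2.** *For every $\varepsilon>0$ there is a deterministic algorithm that, given a set $V$ of $m$ vectors in $\mathbb R^d$, computes a $(1+\varepsilon)$-factor approximation to $b(V)$ in time $\mathrm{poly}(d)\cdot m^{2^{O(1/\varepsilon)}}$.*

Applied to $V\cup -V$, the theorem approximates $\mathbb E\max_v|\langle v,X\rangle|$.

The proof rests on a structure theorem. Throughout, $C$ denotes a universal constant that may change from line to line, $\log$ is to base 2, and $m\ge2$. We count arithmetic operations on real numbers, including evaluations of elementary functions and of the normal distribution function.

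**Theorem 1.3.** *Given $0<\varepsilon<1/2$ and a set $V$ of $m$ vectors in $\mathbb R^d$, one can compute in deterministic time $\mathrm{poly}(m,d,1/\varepsilon)$ vectors $a_v,c_v\in\mathbb R^d$, $v\in V$, with the following properties for some $s=2^{O(1/\varepsilon)}\log m$.*

1. *Each $a_v$ has at most $s$ nonzero coordinates, and $\|a_v\|_1\le\sqrt s\,b(V)$.*
2. *$\mathbb E\max_v|\langle c_v,G\rangle|\le C\,b(V)$.*
3. *If $X$ and $G$ are independent, then for all real numbers $(z_v)_{v\in V}$,*
$$
\Big|\mathbb E\max_v\big(z_v+\langle v,X\rangle\big)-\mathbb E\max_v\big(z_v+\langle a_v,X\rangle+\langle c_v,G\rangle\big)\Big|\le\varepsilon\, b(V).
$$

The Bernoulli theorem splits $V$ into a part that is bounded in $\ell_1$ and a part of small Gaussian width, and the sizes of the two parts add up to $b(V)$ within a constant factor. In Theorem 1.3 the two parts are independent, one of them is sparse, and their sum recovers $b(V)$ within a factor $1\pm\varepsilon$. The Bernoulli theorem is an input to our proof.

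We do not improve the dependence on $\varepsilon$ for Gaussian processes, and we do not obtain a fully polynomial scheme. Section 8 shows that a fully polynomial scheme for $b(V)$ would have strong consequences for approximate counting.

### 1.1. Applications to learning, colorings and codes

Several familiar quantities are Bernoulli suprema, so Theorem 1.2 applies to them directly.

- The empirical Rademacher complexity of a finite class $\mathcal F$ on a sample $x_1,\dots,x_d$ is $b(V)/d$ for $V=\{(f(x_j))_{j\le d}:f\in\mathcal F\}$; see Bartlett and Mendelson (2002).
- The expected discrepancy of a uniformly random coloring of a set system with incidence matrix $A$ is $\mathbb E\|AX\|_\infty$.
- The average Hamming distance from a point of the cube to a code $V\subseteq\{\pm1\}^d$ is $(d-b(V))/2$. We therefore get a PTAS for its deviation from $d/2$, in time polynomial in the size of the code.

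The theorem also covers the uniform measure on $[-1,1]^d$, by writing each coordinate as $\sum_{l\ge1} 2^{-l}X_l$ and truncating. Similarly, replacing each Gaussian by a normalized sum of polynomially many signs shows that the Gaussian problem is a special case.

## 2. Outline of algorithm

A Bernoulli process is close to Gaussian where its coefficients are small, and is combinatorial where they are large. We separate these two regimes. The Gaussian part is then reduced to $O_\varepsilon(\log m)$ dimensions and enumerated, as in Meka (2015). For each of its values, the sparse part becomes a counting problem for DNF formulas of width $O_\varepsilon(\log m)$.

### 2.1. Sparse and Gaussian parts

A single threshold between small and large coefficients does not work. The natural threshold is about $b(V)/\log m$, and a vector can have $\log^2m$ coordinates above it. We instead write each $v$ as a sum of increments along a chaining tree and give each increment its own threshold. The tree is computed in Section 3.

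A second difficulty is that one sign $X_j$ can have a large coefficient in one increment and a small coefficient in another. Replacing only the small occurrence by an independent Gaussian destroys the correlation between the two. We therefore replace a term $uX_j$ by
$$
(u\sin\omega)\,X_j+(u\cos\omega)\,G_j ,
$$
where the angle $\omega$ moves slowly from $0$ to $\pi/2$ as $\log|u|$ grows. Two coefficients of similar size get similar angles, so their covariance is nearly preserved. The same device underlies the IMS localization formula; see Cycon et al. (1987).

To bound the error we use the Lindeberg method with a smoothed maximum, as in Chatterjee (2006) and Sharma (2023). With a single smoothing parameter the errors at different scales do not add up to $\varepsilon b(V)$. We use one parameter for each node of the tree, as in the nested logit model of McFadden (1978).

### 2.2. Estimators for sparse maxima

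The event that a maximum of $k$-sparse linear forms exceeds a given level is a DNF formula of width $k$. We need the following estimator.

**Theorem 2.1.** *Given a DNF formula with at most $4^k$ terms, each of width at most $k$, one can estimate its acceptance probability within $C/k$ in deterministic time $2^{O(k)}$.*

Gopalan, Meka and Reingold (2013), building on Luby and Veličković (1996), obtain time $2^{k\cdot\mathrm{polylog}(k)}$, which is not polynomial for $k\asymp\log m$. Section 6 follows their method of hashing the variables into buckets. We remove the extra factor by using the compression theorem of Lovett, Wu and Zhang (2021).

## 3. Computing a chaining tree

Write $b=b(V)$, let $\Delta$ be the Euclidean diameter of $V$, and let $N=\lceil\log\log m\rceil$. Khintchine's inequality gives $\Delta\le4b$. We use Talagrand's truncated distances
$$
\varphi_\theta(u)=\sum_{j=1}^d\min\big(u_j^2/\theta^2,\,1\big),\qquad\theta>0 .
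$$
The function $\sqrt{\varphi_\theta}$ satisfies the triangle inequality, and $\varphi_\theta(u)$ is nonincreasing in $\theta$.

The next statement combines Theorem 1.1 of Bednorz and Latała (2014) with the majorizing measures theorem.

**Theorem 3.1.** *Every $v\in V$ can be written as $v=v'+v''$ so that $\|v'\|_1\le Cb$ and the following holds. There are partitions $\mathcal B_0,\mathcal B_1,\dots$ of $V$ with $|\mathcal B_n|\le2^{2^n}$ such that*
$$
\sum_{n\ge0}2^{n/2}\Delta_n(v)\le Cb\qquad\text{for all }v\in V .
$$
*Here $\Delta_n(v)$ is the diameter of $\{t'':t\in B_n(v)\}$, and $B_n(v)$ is the cell of $\mathcal B_n$ containing $v$.*

A sequence of nested partitions of $V$ defines a tree. Its nodes at level $n$ are the cells of the $n$th partition.

**Lemma 3.2.** *In deterministic polynomial time one can compute nested partitions $\mathcal A_0=\{V\},\mathcal A_1,\dots,\mathcal A_{N+1}$, the last consisting of singletons, and a number $\theta_A>0$ for each node $A$ at level $n(A)\le N$, such that:*

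- *(T1) $A$ has at most $2^{C2^{n(A)}}$ children.*
- *(T2) $\varphi_{\theta_A}(v-t)\le C2^{n(A)}$ for all $v,t\in A$, and $\theta_V\ge\Delta$ at the root.*
- *(T3) $\theta_B\le2^{-1/2}\theta_A$ whenever $B$ is a child of $A$ and $n(B)\le N$.*
- *(T4) For every $v\in V$, the nodes containing $v$ satisfy $\sum_{A\ni v,\ n(A)\le N}2^{n(A)}\theta_A\le Cb$.*

The existence of partitions of this kind is known; see Bednorz and Martynek (2022) and Talagrand (2021). What we need is an algorithm. We first prove a bound on average over an arbitrary measure, and then make it uniform. Borst et al. (2021) study the corresponding duality for Gaussian processes.

For a probability measure $\nu$ on $V$, let $r_n^\nu(v)$ be the least $\theta\in\{\Delta2^{-l}:0\le l\le2N\}$ such that
$$
\nu\{t:\varphi_\theta(t-v)\le9\cdot2^n\}\ge2^{-2^{n+1}}.
$$
The value $\theta=\Delta$ always qualifies. Put $\Gamma_\nu(v)=\sum_{n=0}^N2^nr^\nu_n(v)$.

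**Lemma 3.3.** *For every $\nu$ we have $\sum_v\nu(v)\Gamma_\nu(v)\le Cb$.*

*Proof.* Take the decomposition of Theorem 3.1, and let $\ell_n(v)=\inf\{\theta>0:\varphi_\theta(v')\le2^n\}$. Then
$$
\sum_n2^n\ell_n(v)=\int_0^\infty\sum_{n:\,2^n<\varphi_\theta(v')}2^n\,d\theta\le2\int_0^\infty\varphi_\theta(v')\,d\theta=4\|v'\|_1\le Cb .
$$
Let $S_n(v)=\{t\in B_n(v):\ell_n(t)\le\ell_n(v)\}$, and call $v$ *$n$-light* if $\nu(S_n(v))<2^{-2^{n+1}}$. In each cell of $\mathcal B_n$, all $n$-light points lie in $S_n(v)$ for the $n$-light point $v$ with the largest $\ell_n(v)$. So the $n$-light points have total mass at most $2^{-2^n}$. Their contribution to the sum in the lemma is at most $\sum_n2^n2^{-2^n}\Delta\le Cb$.

Suppose that $v$ is not $n$-light and that $\theta>\max(\ell_n(v),2^{-n/2}\Delta_n(v))$. For $t\in S_n(v)$, each of $\varphi_\theta(t')$, $\varphi_\theta(v')$ and $\varphi_\theta(t''-v'')$ is at most $2^n$. Hence $\varphi_\theta(t-v)\le9\cdot2^n$, and therefore
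$$
r_n^\nu(v)\le2\ell_n(v)+2\cdot2^{-n/2}\Delta_n(v)+4^{-N}\Delta .
$$
Multiplying by $2^n$ and summing over $n\le N$ gives at most $Cb$. ∎

*Proof of Lemma 3.2.* We use multiplicative weights. Always $\Gamma_\nu\le\Gamma_*:=2^{N+1}\Delta$. For $l=1,\dots,T$, where $T=4^N$, let $\nu_l(v)$ be proportional to $\prod_{i<l}(1+\Gamma_{\nu_i}(v)/\Gamma_*)$.

By Lemma 3.3, each round multiplies the total weight by at most $\exp(Cb/\Gamma_*)$. Since $1+x\ge2^x$ on $[0,1]$, every $v$ satisfies
$$
\frac1T\sum_{l\le T}\Gamma_{\nu_l}(v)\le Cb+\frac{\Gamma_*\log m}{T}\le Cb .
$$
Let $\mu=\frac1T\sum_l\nu_l$ and $r_n(v)=\frac2T\sum_lr_n^{\nu_l}(v)$. At least half of the indices $l$ have $r_n^{\nu_l}(v)\le r_n(v)$. Consequently
$$
\mu\{t:\varphi_\theta(t-v)\le9\cdot2^n\}\ge2^{-2^{n+1}-1}\qquad\text{for all }\theta\ge r_n(v).\tag{3.1}
$$

Put $W=\Delta+\max_v\sum_{n\le N}2^nr_n(v)$, so that $W\le Cb$. Let $\theta_n(v)$ be the least number of the form $W2^{-l/2}$, $l\in\mathbb Z$, that is at least
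$$
\max\Big(4^{-n}W,\ \max_{n\le i\le N}2^{(i-n)/2}r_i(v)\Big).
$$
Then $\theta_0(v)=W$, and $\theta_n$ takes at most $4n+1$ values. Moreover,
$$
\theta_n(v)\ge r_n(v),\qquad\theta_{n+1}(v)\le2^{-1/2}\theta_n(v),\qquad\sum_{n\le N}2^n\theta_n(v)\le CW .
$$

Fix $1\le n\le N$ and a value $\theta$. Among the points with $\theta_n(v)=\theta$, choose a maximal set of centers whose pairwise differences have $\varphi_\theta>36\cdot2^n$. The sets in (3.1) around these centers are disjoint, so there are at most $2^{2^{n+1}+1}$ centers. Assign each point with $\theta_n(v)=\theta$ to a center $t$ with $\varphi_\theta(t-v)\le36\cdot2^n$.

Obtain $\mathcal A_n$ by splitting the cells of $\mathcal A_{n-1}$ according to the value of $\theta_n$ and the assigned center. For $A\in\mathcal A_n$, let $\theta_A$ be the common value of $\theta_n$ on $A$. Properties (T1)–(T4) follow. At level $N$, property (T1) holds because $m\le2^{2^N}$. ∎

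## 4. Sparse and Gaussian parts

Fix the tree of Lemma 3.2, and choose a point $v_A$ in each node $A$. For an edge $e=(A,B)$ from a node to its child, put $u_e=v_B-v_A$. If $P(v)$ denotes the set of edges on the path from the root to $\{v\}$, then
$$
v-v_V=\sum_{e\in P(v)}u_e .
$$
For a node $A$ at level $n\le N$, define an inverse temperature and a threshold by
$$
\beta_A=\frac1{\varepsilon\theta_A},\qquad\lambda_A=\varepsilon^3\,2^{-(N-n)/4}\,\theta_A .
$$
An edge $e=(A,B)$ inherits the parameters of $A$. We write them as $n_e,\theta_e,\beta_e,\lambda_e$.

By (T3), $\lambda$ decreases geometrically along any downward path. On the other hand, $\beta\lambda=\varepsilon^22^{-(N-n)/4}$ increases geometrically. Thus for every node $A$ at level at most $N$, and every downward path $P$ starting at $A$,
$$
\sum_{e\in P}\lambda_e\le C\lambda_A,\qquad\sum_{A'\text{ equal to or above }A}\beta_{A'}\lambda_{A'}\le C\beta_A\lambda_A\le C\varepsilon^2 .\tag{4.1}
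$$

Define $\omega:[0,\infty)\to[0,\pi/2]$ to be $0$ for $y\le\varepsilon^22^{-1/\varepsilon}$, to be $\pi/2$ for $y\ge\varepsilon^2$, and to be affine in $\log y$ in between. Then $|\omega(y)-\omega(y')|\le C\varepsilon|\ln(y/y')|$. Since $\ln^2x\le x+1/x$, it follows that
$$
yy'\big(1-\cos(\omega(y)-\omega(y'))\big)\le C\varepsilon^2(y^2+y'^2)\qquad\text{for }y,y'\ge0 .\tag{4.2}
$$
For each edge $e$ and coordinate $j$, let $\omega_{e,j}=\omega(|u_{e,j}|/\lambda_e)$, and set
$$
a_{e,j}=u_{e,j}\sin\omega_{e,j},\qquad c_{e,j}=u_{e,j}\cos\omega_{e,j}.
$$
Finally, let
$$
a_v=\sum_{e\in P(v)}a_e,\qquad c_v=\sum_{e\in P(v)}c_e .
$$

**Lemma 4.1.** *For all real numbers $(z_v)$,*
$$
\Big|\mathbb E\max_v\big(z_v+\langle v,X\rangle\big)-\mathbb E\max_v\big(z_v+\langle a_v,X\rangle+\langle c_v,G\rangle\big)\Big|\le C\varepsilon b .
$$

We prove the lemma in Section 5. Granting it, the structure theorem follows quickly.

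*Proof of Theorem 1.3.* If $a_{e,j}\neq0$, then $|u_{e,j}|>\varepsilon^52^{-1/\varepsilon}2^{-(N-n_e)/4}\theta_e$. By (T2), the number of such coordinates $j$ is at most
$$
s_e=C\varepsilon^{-10}4^{1/\varepsilon}\,2^{(N+n_e)/2}.
$$
These numbers grow geometrically along a path, and the last one is $2^{O(1/\varepsilon)}\log m$. Also $\|a_e\|_1\le\sqrt{s_e}\,\Delta$. Summing along $P(v)$ proves the first assertion.

If $c_{e,j}\ne0$, then $|u_{e,j}|\le\theta_e$. So (T2) gives $\|c_e\|_2^2\le C2^{n_e}\theta_e^2$. By (T1), there are at most $2^{C2^n}$ edges with $n_e=n$. The Gaussian tail bound and a union bound now give
$$
\mathbb E\max_e\frac{|\langle c_e,G\rangle|}{2^{n_e}\theta_e}\le C .
$$
Together with (T4), this proves the second assertion. The third is Lemma 4.1, after dividing $\varepsilon$ by a constant. ∎

## 5. Proof of Lemma 4.1

Let $E$ be the set of edges of the tree. For $x\in\mathbb R^E$ we define $F_A(x)$ from the leaves upward. At a leaf, $F_{\{v\}}=z_v$. At any other node,
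$$
F_A=\frac1{\beta_A}\ln\sum_{B\text{ child of }A}\exp(\beta_AR_B),\qquad R_B=x_{(A,B)}+F_B .
$$
All of these functions are smooth and convex. Let $F=F_V$ be the function at the root. By (T1), the smoothing at $A$ adds at most $C\varepsilon2^{n(A)}\theta_A$ to $\max_BR_B$. Hence, by (T4),
$$
0\le F(x)-\max_v\Big(z_v+\sum_{e\in P(v)}x_e\Big)\le C\varepsilon b .\tag{5.1}
$$

Consider the random walk down the tree with transition probabilities
$$
p_x(B\mid A)=\exp\big(\beta_A(R_B-F_A)\big).
$$
Let $\rho_x(A)$ and $\rho_x(e)$ be the probabilities that the walk from the root visits $A$ and uses $e$. Let $\rho_x(e\mid A)$ be the probability that the walk started at $A$ uses $e$. Let $\rho_x(e\mid A,B)$ be the same probability given that the first step is $(A,B)$. The chain rule gives
$$
\nabla F=\rho_x(\cdot),\qquad\nabla R_B=\rho_x(\cdot\mid A,B).
$$
Differentiating once more gives $\nabla^2F=H^+-H^-$, where
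$$
H^+_{ef}=\sum_A\beta_A\rho_x(A)\sum_Bp_x(B\mid A)\,\rho_x(e\mid A,B)\,\rho_x(f\mid A,B),
$$
$$
H^-_{ef}=\sum_A\beta_A\rho_x(A)\,\rho_x(e\mid A)\,\rho_x(f\mid A).
$$
Put $H(x)=H^++H^-$. This matrix is symmetric and dominates $\nabla^2F(x)$ entrywise in absolute value.

Our first lemma deals with small perturbations of $x$.

**Lemma 5.1.** *(a) Suppose that $|y_e|\le\kappa\lambda_e$ for all $e$. Then $\rho_{x+y}(e)\le\exp(C\varepsilon^2\kappa)\rho_x(e)$, and*
$$
\big|\nabla^2F(x+y)_{ef}-\nabla^2F(x)_{ef}\big|\le\big(\exp(C\varepsilon^2\kappa)-1\big)H(x)_{ef}.
$$
*(b) For every $y\in\mathbb R^E$,*
$$
\sum_{e,f}H(x)_{ef}\,\lambda_e\lambda_f\,(y_e^2+y_f^2)\le C\sum_e\rho_x(e)\,\beta_e\lambda_e^2\,y_e^2 .
$$

*Proof.* (a) By the first bound in (4.1), passing from $x$ to $x+y$ changes $R_B$ by at most $C\kappa\lambda_A$ for every child $B$ of $A$. So $p_x(B\mid A)$ changes by a factor $\exp(\pm C\kappa\beta_A\lambda_A)$. By the second bound in (4.1), a product of transition probabilities along a path changes by a factor $\exp(\pm C\varepsilon^2\kappa)$. Each entry of $H^+$ or $H^-$ is a nonnegative combination of products along at most two paths, so the claim follows.

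(b) By (4.1), both $\sum_f\rho_x(f\mid A)\lambda_f$ and $\sum_f\rho_x(f\mid A,B)\lambda_f$ are at most $C\lambda_A$. The product $\rho_x(A)\rho_x(e\mid A)$ equals $\rho_x(e)$ if $e$ lies below $A$, and is zero otherwise. Therefore
$$
\sum_fH(x)_{ef}\lambda_f\le C\rho_x(e)\sum_{A\text{ above }e}\beta_A\lambda_A\le C\rho_x(e)\beta_e\lambda_e .
$$
The claim follows by the symmetry of $H(x)$. ∎

Large coefficients cannot be handled by Taylor expansion. For them we use the next lemma. It is essential that its bound involves only the two endpoints $x\pm h$, because these are the points that the process can visit.

**Lemma 5.2.** *Let $x,h\in\mathbb R^E$ be arbitrary, and let $|r_e|\le\lambda_e$ for all $e$. Then*
$$
\big|\langle\nabla F(x+h)-\nabla F(x-h),r\rangle\big|\le C\sum_e\big(\rho_{x+h}(e)+\rho_{x-h}(e)\big)\,\beta_e\lambda_e|h_e| .
$$

*Proof.* Superscripts $\pm$ will denote quantities evaluated at $x\pm h$. Fix a node $A$, and let $\tau_A$ be the total variation distance between $p^+(\cdot\mid A)$ and $p^-(\cdot\mid A)$.

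Let $q$ be the distribution on the children of $A$ that is proportional to $\exp(\beta_A\min(R_B^+,R_B^-))$. Its normalizing constant is at most that of $p^+(\cdot\mid A)$. So
$$
q(B)\ge p^+(B\mid A)\exp\big(-\beta_A\max(R^+_B-R^-_B,0)\big).
$$
By the convexity of $R_B$, we have $R_B^+-R_B^-\le2\sum_e\rho^+(e\mid A,B)|h_e|$. It follows that the total variation distance between $p^+(\cdot\mid A)$ and $q$ is at most $2\beta_A\sum_e\rho^+(e\mid A)|h_e|$. The same argument applies to $p^-$. Hence
$$
\tau_A\le2\beta_A\sum_e\big(\rho^+(e\mid A)+\rho^-(e\mid A)\big)|h_e| .
$$

The quantity we wish to bound is the difference between the expected sums of $r$ along the two walks. Couple the walks optimally at each step until they separate. They separate at $A$ with probability at most $\min(\rho^+(A),\rho^-(A))\,\tau_A$. In that event their sums differ by at most $C\lambda_A$, by (4.1). Summing over $A$ gives the bound
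$$
C\sum_e\big(\rho^+(e)+\rho^-(e)\big)|h_e|\sum_{A\text{ above }e}\beta_A\lambda_A ,
$$
and (4.1) completes the proof. ∎

We can now exchange one coordinate. For $j\le d$, define vectors in $\mathbb R^E$ by
$$
Z_j^0=(X_ju_{e,j})_e,\qquad Z_j^1=(X_ja_{e,j}+G_jc_{e,j})_e,\qquad h_j=\big(u_{e,j}\mathbf 1[|u_{e,j}|>\lambda_e]\big)_e .
$$
Also put
$$
\psi_{e,j}=\beta_e\min\big(u_{e,j}^2,\ \lambda_e|u_{e,j}|\big).
$$

**Lemma 5.3.** *For every $x\in\mathbb R^E$,*
$$
\big|\mathbb EF(x+Z^0_j)-\mathbb EF(x+Z^1_j)\big|\le C\varepsilon^2\,\mathbb E\sum_e\rho_{x+X_jh_j}(e)\,\psi_{e,j}.
$$

*Proof.* We drop the index $j$. Let $w=u-h$ and $w'_e=w_e\sin\omega_e$. Wherever $h_e\ne0$ we have $\omega_e=\pi/2$. Therefore $a=h+w'$ and $c_e=w_e\cos\omega_e$. With $x'=x+Xh$, we obtain
$$
x+Z^0=x'+y^0,\quad y^0=Xw,\qquad\qquad x+Z^1=x'+y^1,\quad y^1=Xw'+Gc .
$$
Expand $F$ to second order at $x'$, and let $Q=\sum_e\rho_{x'}(e)\beta_ew_e^2$. We compare the two expansions term by term.

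*Remainders.* For $i=0,1$ we have $|y^i_e|\le\kappa|w_e|\le\kappa\lambda_e$, where $\kappa=1+|G|$. Lemma 5.1(b), applied to $(w_e/\lambda_e)_e$, gives $\sum_{e,f}H(x')_{ef}|w_ew_f|\le CQ$. By Lemma 5.1(a), each remainder is at most $C(\exp(C\varepsilon^2\kappa)-1)\kappa^2Q$. Its average over $G$ is at most $C\varepsilon^2Q$.

*Second order terms.* For either value of $X$,
$$
\mathbb E_G\big[y^0_ey^0_f-y^1_ey^1_f\big]=w_ew_f\big(1-\cos(\omega_e-\omega_f)\big).
$$
By (4.2) and Lemma 5.1(b), again applied to $(w_e/\lambda_e)_e$, these terms contribute at most $C\varepsilon^2Q$.

*First order terms.* Their expected difference is
$$
\tfrac12\big\langle\nabla F(x+h)-\nabla F(x-h),\,w-w'\big\rangle .
$$
We have $w_e=w'_e$ unless $|w_e|\le\varepsilon^2\lambda_e$, so $|w_e-w'_e|\le\varepsilon^2\lambda_e$. By Lemma 5.2, these terms contribute at most $C\varepsilon^2\,\mathbb E\sum_e\rho_{x'}(e)\beta_e\lambda_e|h_e|$.

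Since $\psi_e=\beta_ew_e^2+\beta_e\lambda_e|h_e|$, adding the three bounds proves the lemma. ∎

The errors can be summed along any path.

**Lemma 5.4.** *For every $v\in V$ we have $\sum_{e\in P(v)}\sum_j\psi_{e,j}\le Cb/\varepsilon$.*

*Proof.* Let $e\in P(v)$, and let $A_0,A_1,\dots$ be the nodes on $P(v)$. The vector $u_e$ is a difference of two points of $A_l$ for every $l\le n_e$. By (T2), none of its coordinates exceeds $\theta_{A_0}$ in absolute value, and at most $C2^l$ of them exceed $\theta_{A_l}$. By (T4),
$$
\sum_j|u_{e,j}|\,\mathbf 1[|u_{e,j}|>\theta_e]\le C\sum_{l=1}^{n_e}2^l\theta_{A_{l-1}}\le Cb .
$$
Treating the coordinates below and above $\theta_e$ separately, we get
$$
\sum_j\psi_{e,j}\le\beta_e\theta_e^2\,\varphi_{\theta_e}(u_e)+C\beta_e\lambda_eb\le C2^{n_e}\theta_e/\varepsilon+C\beta_e\lambda_eb .
$$
Now sum over $e\in P(v)$, using (T4) and (4.1). ∎

*Proof of Lemma 4.1.* We exchange all coordinates simultaneously, so that every error is weighted by the same distribution on paths. Let $I_1,\dots,I_d\in\{0,1\}$ have mean $t$ and be independent of each other and of $X$ and $G$. Put
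$$
Y=\sum_jZ_j^{I_j},\qquad Y_{-j}=Y-Z_j^{I_j},\qquad\Phi(t)=\mathbb EF(Y).
$$
Then
$$
\Phi'(t)=\sum_j\mathbb E\big[F(Y_{-j}+Z_j^1)-F(Y_{-j}+Z_j^0)\big].
$$

On the event $|G_j|\le1$, the vectors $Y$ and $Y_{-j}+X_jh_j$ differ by at most $2\lambda_e$ in each coordinate $e$. This event has probability greater than $1/2$ and is independent of $(Y_{-j},X_j)$. Lemma 5.1(a) therefore gives
$$
\mathbb E\,\rho_{Y_{-j}+X_jh_j}(e)\le C\,\mathbb E\,\rho_Y(e).
$$
By Lemmas 5.3 and 5.4,
$$
|\Phi'(t)|\le C\varepsilon^2\,\mathbb E\sum_e\rho_Y(e)\sum_j\psi_{e,j}\le C\varepsilon^2\max_v\sum_{e\in P(v)}\sum_j\psi_{e,j}\le C\varepsilon b .
$$
Thus $|\Phi(1)-\Phi(0)|\le C\varepsilon b$.

By (5.1), $\Phi(1)$ is within $C\varepsilon b$ of $\mathbb E\max_v(z_v+\langle a_v,X\rangle+\langle c_v,G\rangle)$. Likewise, $\Phi(0)$ is within $C\varepsilon b$ of $\mathbb E\max_v(z_v+\langle v-v_V,X\rangle)$. The term $\langle v_V,X\rangle$ is common to all $v$ and has mean zero, so the lemma follows. ∎

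## 6. Estimators for sparse maxima

In this section we prove Theorem 2.1. Probabilities are with respect to uniformly random signs unless stated otherwise. We use Theorem 1.1 of Lovett, Wu and Zhang (2021), specialized to DNF formulas.

**Theorem 6.1 (Lovett–Wu–Zhang).** *Let $f$ be a DNF of width at most $w$, and let $\eta>0$. One can delete all but $(2+\frac1w\log\frac1\eta)^{Cw}$ terms of $f$ so that the acceptance probability decreases by at most $\eta$.*

We may assume that $k$ is larger than any given constant. The formula in Theorem 2.1 has $n\le2^{3k}$ variables. Put $w=\lceil\alpha\log k\rceil$ and $\eta=k^{-4}$, where $\alpha>0$ is a small universal constant. We choose $\alpha$ so that $2^w\le k^{1/4}$, and so that the number of terms kept in Theorem 6.1 is at most $M=\lfloor k^{1/4}\rfloor$. This is possible because $\alpha\log(2+4/\alpha)\to0$ as $\alpha\to0$.

Fix a prime $q\in[k^4,2k^4]$. Identify each variable with a distinct polynomial over $\mathbb F_q$ of degree less than $3k$. Evaluation at the points of $\mathbb F_q$ gives a family $\Pi$ of $q$ maps $[n]\to[q]$. Any two distinct variables collide under at most a $3k^{-3}$ fraction of these maps.

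**Lemma 6.2.** *In time $2^{O(k)}$ one can compute a multiset $S\subseteq\{\pm1\}^n$ of size at most $2k^9$ such that every DNF $f$ of width at most $w$ satisfies*
$$
\Big|\Pr_{x\in S}[f(x)=1]-\Pr[f=1]\Big|\le Ck^{-2}.
$$

*Proof.* Let $f_-$ be any DNF with at most $M$ terms of width at most $w$, and let $J$ be its set of variables. Then $|J|\le k^{1/3}$. Define $f_+$ to be the disjunction of all terms $T$ of width at most $w$ in the variables $J$ such that
$$
\Pr[T\wedge\neg f_-]\le2^w\eta .
$$
Note that $f_+$ is determined by $f_-$. Applying Theorem 6.1 to $f_+$ gives
$$
\Pr[f_+\wedge\neg f_-]\le\eta+M2^w\eta\le k^{-3}.\tag{6.1}
$$

Now let $f$ have width at most $w$, and let $f_-\le f$ be the formula obtained from it by Theorem 6.1. For a term $T$ of $f$, let $T_J$ be the conjunction of its literals on $J$. The other literals of $T$ are independent of $T_J\wedge\neg f_-$, so
$$
\Pr[T_J\wedge\neg f_-]\le2^w\Pr[T\wedge\neg f_-]\le2^w\eta .
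$$
Thus $T_J$ is a term of $f_+$, and $f_-\le f\le f_+$. In view of (6.1), it suffices to approximate the acceptance probabilities of all functions of the form $f_-$ or $f_+$.

On $q$ variables there are only $2^{o(k)}$ such functions, and each depends on at most $k^{1/3}$ variables. By Hoeffding's inequality, $k^5$ independent random points of $\{\pm1\}^q$ approximate all of their acceptance probabilities within $k^{-2}$, except with probability $2^{o(k)}\exp(-2k)<1$.

We find such a multiset $S'$ by the method of conditional expectations, fixing one bit at a time. The estimator is the usual sum of exponential moments. Each of its factors is computed by enumerating at most $2^{k^{1/3}}$ assignments, so the total time is $2^{o(k)}$.

Let $S$ consist of the vectors $(y_{\pi(j)})_{j\le n}$ for $y\in S'$ and $\pi\in\Pi$. For a fixed set $J$ as above, all but a $3k^{-2}$ fraction of the maps $\pi$ are injective on $J$. Each such map turns $f_-$ and $f_+$ into functions of the same form on $q$ variables, with the same acceptance probabilities. The lemma follows. ∎

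*Proof of Theorem 2.1.* Let $f$ be the given formula. Put $K=3\cdot2^{3/\alpha}$, and let $L$ be the power of two in $[Kk/w,2Kk/w)$. Consider the maps $\tau:[n]\to[L]$ obtained by composing a member of $\Pi$ with a member of a $(w+1)$-wise independent family of maps $[q]\to[L]$. There are $k^{O(w)}=2^{o(k)}$ of them.

Call a term *spread* under $\tau$ if each bucket $\tau^{-1}(l)$ contains at most $w$ of its variables. For a random $\tau$, a fixed term fails to be spread with probability at most
$$
\binom k2\cdot3k^{-3}+L\binom k{w+1}L^{-(w+1)}\le\frac2k+L\Big(\frac3K\Big)^{w+1}\le\frac3k .
$$

Let $f_\tau$ be the disjunction of the spread terms of $f$. Then $f_\tau\le f$. Every input accepted by $f$ satisfies some term, and so is accepted by $f_\tau$ for at least a $1-3/k$ fraction of the maps $\tau$. Hence
$$
\Pr[f=1]-3/k\le\max_\tau\Pr[f_\tau=1]\le\Pr[f=1].
$$

To estimate $\Pr[f_\tau=1]$, assign the variables in each bucket from an independent uniform element of $S$. Once all variables outside one bucket are fixed, $f_\tau$ becomes a DNF of width at most $w$. Replacing the buckets one at a time and using Lemma 6.2, we see that the total error is at most $CLk^{-2}\le C/k$.

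The estimate can be computed exactly by enumerating $|S|^L=2^{O(k)}$ assignments. The algorithm outputs the largest estimate over all $\tau$. ∎

## 7. A PTAS for the supremum of Bernoulli processes

We treat the Gaussian part by the method of Meka (2015), adapted to allow shifts. It uses two standard results. The first is Theorem 2.2.3 of Adler and Taylor (2007).

**Theorem 7.1 (Sudakov–Fernique).** *Let $Y,Y'$ be centered Gaussian vectors in $\mathbb R^m$ with $\mathbb E(Y_i-Y_l)^2\le\mathbb E(Y'_i-Y'_l)^2$ for all $i,l$. Then $\mathbb E\max_i(z_i+Y_i)\le\mathbb E\max_i(z_i+Y'_i)$ for every $z\in\mathbb R^m$.*

**Theorem 7.2 (Engebretsen, Indyk and O'Donnell, 2002).** *Given $m$ points in $\mathbb R^d$, one can compute in deterministic time $\mathrm{poly}(m,d,1/\varepsilon)$ a linear map to $\mathbb R^D$, with $D=O(\varepsilon^{-2}\log m)$, that multiplies each pairwise distance by a factor in $[1,1+\varepsilon]$.*

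*Proof of Theorem 1.2.* We may assume $\varepsilon<1/2$. It is enough to compute $b$ within $C\varepsilon b$. Compute the vectors $a_v,c_v$ of Theorem 1.3. We may assume that $s$ is an integer and $s\ge\max(\log m,\varepsilon^{-2})$.

*Dimension reduction.* Apply Theorem 7.2 to the vectors $c_v$ together with $0$. Let $c'_v\in\mathbb R^D$ be the images, where we take $D\ge1/\varepsilon$. By the second assertion of Theorem 1.3 and by Theorem 7.1, we have $\|c_v'\|_2\le Cb$ and $g(\{c'_v\})\le Cb$. Define
$$
\Psi(y)=\mathbb E_X\max_v\big(\langle a_v,X\rangle+\langle c'_v,y\rangle\big),\qquad y\in\mathbb R^D ,
$$
and let $G'$ be a standard Gaussian vector in $\mathbb R^D$. Applying Theorem 7.1 twice, conditionally on $X$, gives
$$
0\le\mathbb E\Psi(G')-\mathbb E\max_v\big(\langle a_v,X\rangle+\langle c_v,G\rangle\big)\le\varepsilon\,\mathbb E\max_v\langle c_v,G\rangle\le C\varepsilon b .
$$
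Hence $|\mathbb E\Psi(G')-b|\le C\varepsilon b$.

*Discretization.* Let $\widehat G$ be the point of $\varepsilon(\mathbb Z+\frac12)^D$ nearest to $G'$. The coordinates of $G'-\widehat G$ are independent, symmetric and bounded by $\varepsilon$. By the contraction principle and the inequality $b(\cdot)\le\sqrt{\pi/2}\,g(\cdot)$,
$$
\big|\mathbb E\Psi(G')-\mathbb E\Psi(\widehat G)\big|\le\mathbb E\max_v\langle c'_v,G'-\widehat G\rangle\le\varepsilon\,b(\{c'_v\})\le C\varepsilon b .
$$

Next, replace $\widehat G$ by $0$ whenever $\|\widehat G\|_2>4\sqrt D$. This event implies $\|G'\|_2>3\sqrt D$. Since $\Psi$ is $Cb$-Lipschitz, Gaussian concentration shows that the expectation changes by at most $Cb\exp(-D)\le C\varepsilon b$.

The resulting distribution has explicit weights. By a volume comparison, it is supported on $(C/\varepsilon)^D$ points. It remains to estimate $\Psi(y)$ at each of them.

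*The sparse part.* Fix $y$. As $X$ varies, the maximum in the definition of $\Psi(y)$ stays within $\max_v\|a_v\|_1\le\sqrt s\,b$ of $\max_v\langle c'_v,y\rangle$. Divide this range into $s$ equal intervals.

The event that the maximum exceeds a given endpoint is a DNF of width at most $s$ with at most $m2^s\le4^s$ terms. Theorem 2.1 estimates its probability within $C/s$. The corresponding Riemann sum approximates $\Psi(y)$ within $C\sqrt s\,b/s\le C\varepsilon b$.

The total running time is
$$
\mathrm{poly}(m,d,1/\varepsilon)\cdot(C/\varepsilon)^D\,2^{O(s)}=\mathrm{poly}(d)\cdot m^{2^{O(1/\varepsilon)}}.\qquad∎
$$

## 8. A barrier for fully polynomial schemes

One may ask whether the running time can be made polynomial in $1/\varepsilon$ as well. This would give a fully polynomial additive counting algorithm for $0/1$ integer programs with small coefficients. We know of no such deterministic algorithm even for CNF formulas, which are a special case.

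**Proposition 8.1.** *Suppose that $b(V)$ has a deterministic $(1+\varepsilon)$-factor approximation algorithm running in time $\mathrm{poly}(m,d,1/\varepsilon)$. Then, given $m$ linear inequalities with integer coefficients bounded by $B$, one can estimate the fraction of points of $\{\pm1\}^d$ satisfying all of them within $\varepsilon$, in deterministic time $\mathrm{poly}(m,d,B,1/\varepsilon)$.*

*Proof.* Write the inequalities as $z_i+\langle v_i,x\rangle\le0$, and let $\Lambda(x)=\max_i(z_i+\langle v_i,x\rangle)$. Since $\Lambda$ is integer valued,
$$
\mathbf 1[\Lambda\le0]=\max(\Lambda,1)-\max(\Lambda,0).
$$
Both terms on the right are maxima of $m+1$ affine functions. It therefore suffices to estimate expected maxima of affine functions with polynomially bounded coefficients, to inverse polynomial additive accuracy.

Let $R=\max_i(|z_i|+\|v_i\|_1)$, and let $X_0$ be an additional independent sign. Then
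$$
\max_i\big|(R+z_i)X_0+\langle v_i,X\rangle\big|=R+\max_i\big(z_i+\langle v_i,X_0X\rangle\big).
$$
The vector $X_0X$ is uniform on $\{\pm1\}^d$. The left side is the supremum of a Bernoulli process and is at most $2R$. Running the assumed algorithm with accuracy $\varepsilon/(CR)$ gives the required estimate. ∎
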